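\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bv}{\mathbf v}
\newcommand{\ve}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ev}{ev}
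\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Her}{Her}

\begin{document}

\title{The Iwahori-spherical spectrum of the space of\\ $p$-adic unitary hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a space of unitary hermitian matrices, that is, a form of $U(m)/U(n)\times U(m-n)$, for an unramified quadratic extension of $\mathfrak p$-adic fields. Hironaka and Komori gave the Plancherel formula for the functions on $X$ invariant under a hyperspecial subgroup when $n=[m/2]$. We give it for the functions invariant under an Iwahori subgroup, for every hermitian form, every $n\le m/2$ and every residual characteristic. The spectrum is parametrized by the tempered unramified Langlands parameters of $SO_{2n+1}$, and the measure is explicit. In particular we determine all Iwahori-spherical discrete series of $X$ with their multiplicities. The proof goes through the unitary Shalika space, where Hall--Littlewood polynomials of type $C_n$ appear with parameter $q>1$.
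\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be a reductive group over a $\mathfrak p$-adic field $k$, and $X$ a symmetric space of $G$. The part of $L^2(X)$ fixed by a hyperspecial subgroup $K$ is described by the spherical functions on $X$, which are known explicitly in many cases (e.g.\ \cite{Sa}). The part fixed by an Iwahori subgroup is larger. It contains, up to conjugation, the invariants of every maximal compact subgroup, and in general it has discrete spectrum.

In the group case this part was decomposed by Heckman and Opdam (\cite{HO}, \cite{Op}). For symmetric spaces, the general Plancherel theorem of \cite{De} reduces $L^2(X)$ to discrete series, but does not determine them. Sakellaridis and Venkatesh \cite{SV} predict that the spectrum is parametrized by the tempered Langlands parameters with values in a dual group of $X$. Beuzart-Plessis \cite{BP} proved this for the space of hermitian matrices.

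We consider the following spaces. Let $k'/k$ be the unramified quadratic extension, $q$ the order of the residue field of $k$, and $V$ a nondegenerate hermitian space over $k'$ of dimension $m$. For $1\le n\le m/2$ we set
\[
G=U(V),\qquad X=\{\text{nondegenerate subspaces of $V$ of dimension $n$}\}.
\]
A point of $X$ may be identified with the involution which is $1$ on it and $-1$ on its orthogonal complement. If $V$ has the anti-diagonal Gram matrix $j_{2n}$, multiplication by $j_{2n}$ then identifies $X$ with the space of unitary hermitian matrices of Hironaka and Komori \cite{HK1}. For odd $q$ they computed its spherical functions and proved the Plancherel formula for $L^2(K\backslash X)$. The spectrum is purely continuous, of multiplicity $2^n$. The case $m=2n+1$ is treated in \cite{HK2}, dyadic fields in \cite{Hi}, and the Hecke module structure for several related spaces in \cite{CZ}. All these works concern $K$-invariant functions.

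In the present paper we decompose the whole Iwahori-spherical part of $L^2(X)$, for all $V$, $n$ and $q$ (Theorem~4 below). We first describe the spectrum and the measure.

Let $\Phi_n$ be the set of conjugacy classes of pairs $\phi=(\rho,s)$, where $\rho:SL_2(\C)\to Sp_{2n}(\C)$ is an algebraic homomorphism and $s$ lies in a maximal compact subgroup $C_\rho$ of its centralizer. Taking $s$ as the Frobenius element, these are the tempered Langlands parameters of $SO_{2n+1}(k)$ which are trivial on inertia. Let $S(w,d)$ be the irreducible representation of $SL_2(\C)$ of dimension $d$, with $s$ acting by $w$. We call it a \emph{string}, and call $wq^{-(d-1)/2},wq^{-(d-3)/2},\dots,wq^{(d-1)/2}$ its \emph{letters}. Each $\phi$ is a sum of strings. We write its $2n$ letters as $z_1^{\pm1},\dots,z_n^{\pm1}$ and put $z_\phi=(z_1,\dots,z_n)$. This point is defined up to the Weyl group $W$ of type $C_n$, and it determines $\phi$.

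Writing $\mathfrak{sp}_{2n}=\bigoplus_{j\in\frac12\Z_{\ge0}}\fm_j\otimes \mathrm{Sym}^{2j}$ under $C_\rho\times SL_2(\C)$, we define a measure on $\Phi_n$ by
\begin{equation}\label{mu}
d\mu(\rho,s)=\prod_{i=1}^n(1-q^{2i})\cdot
\frac{\prod_{j>0}\det(1-q^{-j}s\mid\fm_j)}{\prod_{j\ge0}\det(1-q^{j+1}s\mid\fm_j)}\,ds,
\end{equation}
where $ds$ is the Haar measure of $C_\rho$ of volume $1$. It is a probability measure (Appendix~\ref{appA}).

Most of the work is done on the unitary Shalika space $Y$ of the group $J=U(n,n)$. Let $I$ be an Iwahori subgroup of $J$, $\cH_n$ its Hecke algebra, and $\cM_n=\cS(Y)^I$. In \S\ref{s1} we show the following (Theorem~\ref{basis}, Lemma~\ref{gen}).

\medskip\noindent
{\bf Theorem 1} {\it The module $\cM_n$ has a basis $[\beta]$, indexed by the sets $\beta$ of positive affine roots in which each coordinate $e_i$ occurs exactly once, on which $\cH_n$ acts by explicit rules. It is generated by the $[\beta_\lam]$, where $\beta_\lam=\{2e_i+\lam_i\mid 1\le i\le n\}$ and $\lam$ runs over $\Lambda_n^+=\{\lam\in\Z^n\mid\lam_1\ge\dots\ge\lam_n\ge0\}$.}

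\medskip
Let $\ve$ be the idempotent of the sign character of the finite Hecke algebra. Put $\cR=\C[x_1^{\pm1},\dots,x_n^{\pm1}]^W$, and let $R_\lam\in\cR$ be the Hall--Littlewood polynomial of type $C_n$ with both parameters equal to $q$, normalized as in Appendix~\ref{appA}. In \S\ref{s2} we obtain (Theorem~\ref{sign}):

\medskip\noindent
{\bf Theorem 2} {\it Put $\kappa_\lam=\prod_i\big((-1)^{n-i}q^{i-n-\frac12}\big)^{\lam_i}$. Then $\kappa_\lam\ve[\beta_\lam]\mapsto R_\lam$ is an isomorphism $\ve\cM_n\cong\cR$. For a suitable invariant measure on $Y$ it is an isometry into $L^2(\Phi_n,\mu)$.}

\medskip
Let $\sigma_\phi$ be the irreducible Iwahori-spherical representation of $J$ with Satake parameter $z_\phi^2$ and $\ve\sigma_\phi\ne0$. It is tempered and generic. We fix a unit vector $\bv$ in the line $\ve\sigma_\phi$. In \S\ref{s3} we prove (Theorem~\ref{PlY}):

\medskip\noindent
{\bf Theorem 3} {\it For each $\phi\in\Phi_n$ there is a unique $\cH_n$-map $F_\phi:\cM_n\to\sigma_\phi^I$ sending $\kappa_\lam\ve[\beta_\lam]$ to $R_\lam(z_\phi)\bv$. These maps give a unitary isomorphism
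$L^2(Y)^I\cong\int^\oplus_{\Phi_n}\sigma_\phi^I\,d\mu(\phi)$.}

\medskip
Let $\Pi_\phi$ be the theta lift of $\sigma_\phi$ to $G$, and $L^2(X)^\circ$ the closed $G$-subspace of $L^2(X)$ generated by the Iwahori-fixed vectors. In \S\ref{s4} we construct from $F_\phi$ a Fourier transform $\cF_\phi:\cS(X)\to\Pi_\phi$ and prove our main result (Theorem~\ref{PlX}, Proposition~\ref{nonzero}, Corollary~\ref{disc}).

\medskip\noindent
{\bf Theorem 4} (1) (Plancherel formula) {\it For a suitable invariant measure on $X$, the maps $\cF_\phi$ give a unitary $G$-isomorphism
\[
L^2(X)^\circ\;\cong\;\int^\oplus_{\Phi_n}\Pi_\phi\,d\mu(\phi).
\]}
(2) {\it If $m>2n$, then $\Pi_\phi\neq0$ for almost all $\phi$. If $m=2n$, then $\Pi_\phi\ne0$ if and only if the number of strings of $\phi$ is even for split $V$, and odd for nonsplit $V$.}

\smallskip\noindent
(3) {\it The Iwahori-spherical discrete series of $X$ are the nonzero $\Pi_\phi$ with
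\[
\phi=\bigoplus_{a\in\mathbf a}S(1,2a)\oplus\bigoplus_{b\in\mathbf b}S(-1,2b),
\]
where $\mathbf a,\mathbf b$ are sets of positive integers with $\sum a+\sum b=n$. Such a $\Pi_\phi$ has multiplicity $2^{\sharp(\mathbf a\cup\mathbf b)-\sharp(\mathbf a\cap\mathbf b)}$ in $L^2(X)$.}

\medskip
This has the shape predicted in \cite{SV}. For $m=2n$ the spectrum of \cite{HK1} is the part with trivial $\rho$. The freeness over the Hecke algebra proved there does not extend to Iwahori level (Remark~\ref{torsion}). We do not treat the other Bernstein components of $L^2(X)$. Also, the kernel of $\cF_\phi$ is obtained as a theta integral, not by a closed formula on each orbit.

The main difficulty is the completeness in Theorem~3, namely that non-generic representations carry no mass. We prove it by induction on $n$, shifting one variable at a time; the use of contour shifts follows \cite{HO}. The rules of Theorem~1 are a variant of those of Lusztig and Vogan \cite{LV}. The relation between periods on $X$ and Shalika periods is known \cite{CG}, and \S\ref{s4} follows the method of \cite{GG} and \cite{GW} for transferring spectra by theta correspondence.

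Throughout, $k$ has characteristic $0$, $\pi$ is a prime element and $v_\pi$ the valuation. We write $a^*$ for the conjugate transpose of a matrix $a$, and $\Her_n$ for the set of nondegenerate hermitian matrices of size $n$. We fix a character $\psi$ of $k$ which is trivial on $\pi\cO_k$ but not on $\cO_k$. Known results on representations of $J$ are collected in Appendix~\ref{appB}.

\section{The Shalika space $Y$ and its Iwahori orbit decomposition}\label{s1}

{\bf 1.1.}
Let $J$ be the unitary group of $\left(\begin{smallmatrix}0&1_n\\-1_n&0\end{smallmatrix}\right)$. Its Siegel parabolic subgroup $P=LN$ consists of the products of
\[
\mathbf m(a)=\begin{pmatrix}a&0\\0&a^{*-1}\end{pmatrix}\quad(a\in GL_n(k')),\qquad
\mathbf n(b)=\begin{pmatrix}1_n&b\\0&1_n\end{pmatrix}\quad(b=b^*).
\]
Let $\cS(Y)$ be the space of locally constant functions $f$ on $\Her_n\times J$, compactly supported modulo $P$, such that
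\[
f(A,\mathbf n(b)\mathbf m(a)g)=\psi(\tr Ab)\,f(a^*Aa,g).
\]
The group $J$ acts by right translation. Let $A$ run over representatives of the two classes in $\Her_n$, which are distinguished by the parity of $v_\pi(\det A)$. Then $\cS(Y)$ is the sum of the representations compactly induced from the characters $\psi_A(\mathbf n(b)\mathbf m(a))=\psi(\tr Ab)$ of $S_A=N\,\mathbf m(U(A))$. Invariant measures on the two spaces $S_A\backslash J$ define $L^2(Y)$.

The positive roots of $J$ are $e_i\pm e_j$ $(i<j)$ and $2e_i$. For an affine root $\alpha+c$ $(c\in\Z)$, let $U_{\alpha+c}$ be the part of the root group with entry of valuation $\ge c$. We call $\alpha+c$ positive if $c>0$, or if $c=0$ and $\alpha>0$. Let $I$ be the corresponding Iwahori subgroup. The simple affine roots are
\[
\alpha_0=1-2e_1,\qquad \alpha_i=e_i-e_{i+1}\ \ (0<i<n),\qquad\alpha_n=2e_n.
\]
Their reflections $s_i$ generate the affine Weyl group $\widetilde W$. The generators $T_i$ of $\cH_n$ satisfy $(T_i+1)(T_i-q_i)=0$, where $q_0=q_n=q$ and $q_i=q^2$ otherwise.

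Let $\cB_n$ be the set of all sets $\beta$ of positive affine roots such that each $e_i$ occurs in exactly one member of $\beta$. Let $w_\beta$ be the product of the commuting reflections in the members of $\beta$. If $w_\beta\alpha_i=\alpha_i$, then $0<i<n$ and $\beta$ contains a root $\gamma=\pm(e_i+e_{i+1})+c$. In this case we define $\beta^\sharp\in\cB_n$ by replacing $\gamma$ with the two long roots $\gamma\pm\alpha_i$.

\begin{thm}\label{basis}
The space $\cM_n=\cS(Y)^I$ has an orthogonal basis $[\beta]$, $\beta\in\cB_n$, with the following properties.
\begin{enumerate}
\item[\rm(i)] If $\alpha_i\in\beta$, then $T_i[\beta]=-[\beta]$.
\item[\rm(ii)] If $w_\beta\alpha_i>0$ and $w_\beta\alpha_i\ne\alpha_i$, then $T_i[\beta]=[s_i\beta]$.
\item[\rm(iii)] If $w_\beta\alpha_i=\alpha_i$, then
\[
(T_i+1)[\beta]=(q+1)([\beta]+[\beta^\sharp]),\qquad (T_i+1)[\beta^\sharp]=(q^2-q)([\beta]+[\beta^\sharp]).
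\]
\end{enumerate}
Together with the quadratic relations, these rules determine the action of $\cH_n$.
\end{thm}

\begin{proof}
We have $J=P\widetilde WI$. For $w\in\widetilde W$, the group $P\cap wIw^{-1}$ is the product of $N\cap wIw^{-1}$ and an Iwahori subgroup $I_w$ of $GL_n(k')$. The latter is defined by inequalities $v_\pi(a_{ij})\ge\eta_j-\eta_i$, with real $\eta_i$ in general position.

Given $A\in\Her_n$, take the entry which minimizes $v_\pi(A_{ij})-\eta_i-\eta_j$. If $i\neq j$, we can make $A_{ii}=A_{jj}=0$ by the action of $I_w$, using Hensel's lemma and the surjectivity of the trace $\cO_{k'}\to\cO_k$. In either case we can then clear the rest of the $i$-th and $j$-th rows and columns. Hence every $I_w$-orbit contains a monomial matrix, whose entries may be taken to be powers of $\pi$. By the Bruhat decomposition this matrix is unique, and it is determined by the double coset $I_w^*AI_w$.

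For a monomial $A$, put
\[
\beta(A,w)=\{w^{-1}(v_\pi(A_{ij})-e_i-e_j)\mid A_{ij}\ne0\}.
\]
Two pairs $(A,w)$ give the same set exactly when they differ by a monomial element of $L$. So these sets parametrize the $P\times I$-orbits, and $f(\beta)=f(A,w)$ is well defined for $f\in\cM_n$. An orbit supports a nonzero function if and only if $\psi_A$ is trivial on $N\cap wIw^{-1}$, which means that all roots in $\beta(A,w)$ are positive. We let $[\beta]$ be the function supported on the orbit $\beta$ with value $1$ at $\beta$.

Let $\beta=\beta(A,w)\in\cB_n$, $\alpha=\alpha_i$ and $s=s_i$. The function $f'=(T_i+1)f$ is invariant under $I\cup IsI$, and
\begin{equation}\label{panel}
f'(\beta)=f(A,w)+\sum_{u\in U_{w\alpha}/U_{w\alpha+1}}f(A,uws).
\end{equation}
In case (i) the set $s\beta$ contains a negative root, so $f'(\beta)=f'(A,ws)=0$.

In case (ii) we claim that each term of the sum equals $f(s\beta)$, so that $f'(\beta)=f'(s\beta)=f(\beta)+q_if(s\beta)$. If $-w\alpha$ were a root of $N$, then $\alpha$ would be the sum of $w_\beta\alpha$ and one or more members of $\beta$, which is impossible for a simple root. If $w\alpha$ is a root of $N$, the claim holds because $\psi_A$ is trivial on $U_{w\alpha}$.

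Suppose that $w\alpha$ is a root of $L$. The involution $\vartheta(a)=A^{-1}a^{*-1}A$ acts on the affine roots of $L$ as $ww_\beta w^{-1}$. By the above, the $L$-orbit of a pair consisting of $A$ and a lattice chain $C$ is determined by the relative position of $C$ and $\vartheta C$. Let $C$ be the chain of $I_w$. The assumption says that its wall $w\alpha$ is not fixed by $\vartheta$ and does not separate $C$ from $\vartheta C$. By the exchange condition, for each other chamber $C_1$ on this panel a minimal gallery from $C$ to $\vartheta C$ extends to a minimal gallery from $C_1$ to $\vartheta C_1$. Its type does not depend on $C_1$, which proves the claim.

In case (iii) the $q^2+1$ terms of \eqref{panel} correspond to the lines in a nondegenerate hermitian plane over the residue field of $k'$. The $q+1$ isotropic lines give $\beta$, and the others give $\beta^\sharp$. So $f'(\beta)=f'(\beta^\sharp)=(q+1)f(\beta)+(q^2-q)f(\beta^\sharp)$.

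These formulas give $f'$ at every point. Indeed, if $w_\beta\alpha<0$ and $w_\beta\alpha\ne-\alpha$, then $s\beta$ is as in (ii). If $w_\beta\alpha=-\alpha$ and $\alpha\notin\beta$, then $2\alpha$ is the difference of two long roots of $\beta$, so $\beta=\beta_1^\sharp$ with $\beta_1$ as in (iii). The rules follow.
\end{proof}

\begin{lem}\label{gen}
The $[\beta_\lam]$, $\lam\in\Lambda_n^+$, generate $\cM_n$.
\end{lem}

\begin{proof}
If $\beta$ and $w\beta$ lie in $\cB_n$, so do all intermediate sets along a reduced word for $w$. Each step either fixes the set or is given by (ii), so $\cH_n[\beta]=\cH_n[w\beta]$. If $\beta$ contains a short root, a signed permutation followed by a large translation brings that root to the form $e_1+e_2+c$ and keeps all roots positive. Then (iii) gives $[\beta]\in\cH_n[\beta^\sharp]$, and $\beta^\sharp$ has fewer short roots. If $\beta$ has no short root, it is $W$-conjugate to some $\beta_\lam$.
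\end{proof}

For $w\in\widetilde W$, let $\Inv(w)$ be the set of positive affine roots made negative by $w$.

\begin{lem}\label{transport}
If $w_\beta\Inv(w)$ consists of positive roots outside $\Inv(w)$, then $T_w[\beta]=[w\beta]$.
\end{lem}

\begin{proof}
Write $w=s_iw'$ with $w'$ shorter. By induction $T_{w'}[\beta]=[w'\beta]$. The root $\gamma=w'^{-1}\alpha_i$ lies in $\Inv(w)$, so $w_{w'\beta}\alpha_i=w'w_\beta\gamma$ is positive and differs from $\alpha_i$. Now apply (ii).
\end{proof}

\noindent{\bf 1.2.}
The element $t=s_1\cdots s_n\cdots s_1s_0$ is the translation $e_1\mapsto e_1+1$. The Bernstein elements are
\[
\theta_1=q^{1-2n}T_t,\qquad\theta_{i+1}=q^2T_i^{-1}\theta_iT_i^{-1}.
\]
We put $\cP=\C[x_1^{\pm1},\dots,x_n^{\pm1}]$ and identify $\theta_i$ with $x_i^2$. The center of $\cH_n$ is $\cR_0=\C[x_1^{\pm2},\dots,x_n^{\pm2}]^W$. The adjoints are $T_w^*=T_{w^{-1}}$ and $\theta_i^*=T_{w_0}^{-1}\theta_iT_{w_0}$, where $w_0=-1\in W$.

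We embed $\cH_{n-1}$ in $\cH_n$ by $T_i\mapsto T_{i+1}$ $(i\ge1)$ and $T_0\mapsto T_1T_0T_1^{-1}$. Then $\theta_i\mapsto\theta_{i+1}$, and the image commutes with $\theta_1$. Accordingly we write the elements of $\cB_{n-1}$ in the coordinates $e_2,\dots,e_n$. We set $\cH_0=\cM_0=\C$.

Let $|\beta|$ be the sum of the constant terms of the roots in $\beta$, each short root being counted twice. Its parity determines the $J$-orbit of $\beta$. Only finitely many $\beta$ have a given value of $|\beta|$.

\begin{prop}\label{iota}
Put $\kappa=(-1)^{n-1}q^{\frac12-n}$. There is an $\cH_{n-1}$-linear map $\iota:\C[x_1^{\pm1}]\otimes\cM_{n-1}\to\cM_n$ such that $\iota(x_1^2f)=\theta_1\iota(f)$, and
\begin{equation}\label{iota1}
\iota(x_1^\nu\otimes[\beta'])=\kappa^\nu\,[\{2e_1+\nu\}\cup\beta']
\end{equation}
whenever $\nu\ge0$ and all constant terms in $\beta'$ are at most $\nu+1$. For every $\nu\in\Z$, the function $\iota(x_1^\nu\otimes[\beta'])$ is supported on $|\beta|\ge\nu+|\beta'|$.
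\end{prop}

\begin{proof}
The set $\Inv(t)$ consists of $1-e_1\pm e_j$ $(j>1)$, $1-2e_1$ and $2-2e_1$. For $\beta=\{2e_1+\nu\}\cup\beta'$ we have $w_\beta e_1=-e_1-\nu$. So in the stated range Lemma~\ref{transport} gives $\theta_1[\beta]=\kappa^2[\{2e_1+\nu+2\}\cup\beta']$. As $\theta_1$ is invertible, \eqref{iota1} extends uniquely to all $\nu$.

It suffices to check linearity for large $\nu$. For $T_2,\dots,T_n$ it is clear from Theorem~\ref{basis}. By (ii) we have $T_1^{-1}[\beta]=[s_1\beta]$. The operator $T_0$ acts on $[s_1\beta]$ by the rule by which the $T_0$ of $\cH_{n-1}$ acts on $[\beta']$. This gives the linearity for $T_1T_0T_1^{-1}$.

Finally, $T_0$ changes $|\beta|$ by at most $2$, and the other $T_i$ preserve it. So $\theta_1^{-1}$ lowers it by at most $2$, which gives the last assertion.
\end{proof}

By iteration we obtain a map $\iota:\cP\to\cM_n$. It is linear over $\C[\theta_1^{\pm1},\dots,\theta_n^{\pm1}]$, and $\iota(x^\lam)=\kappa_\lam[\beta_\lam]$ for $\lam\in\Lambda_n^+$.

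\section{The explicit formula for functions of Steinberg type}\label{s2}

Recall that $\ve$ is the self-adjoint idempotent in the span of the $T_w$, $w\in W$, with $\ve T_i=-\ve$ for $1\le i\le n$. We use the symmetrizer $R:\cP\to\cR$ and the functional $\ct$ of Appendix~\ref{appA}. For $p\in\cP$, we let $\bar p$ be the polynomial with conjugate coefficients.

\begin{thm}\label{sign}
The map $r\mapsto\ve\iota(r)$ is an $\cR_0$-isomorphism $\cR\to\ve\cM_n$, and $\ve\iota(p)=\ve\iota(Rp)$ for $p\in\cP$. The measures on the two $J$-orbits can be normalized so that
\begin{equation}\label{isom}
\pair{\ve\iota(r)}{\iota(p)}=\ct(r\bar p)=\int_{\Phi_n}r(z_\phi)\,\ol{(Rp)(z_\phi)}\,d\mu(\phi)\qquad(r\in\cR,\ p\in\cP).
\end{equation}
\end{thm}

We first prove the straightening relations. We write $x_{n+1}=x_n^{-1}$.

\begin{lem}\label{straight}
If $1\le i\le n$ and $p\in\cP$ is $s_i$-invariant, then $\iota((x_{i+1}-qx_i)p)$ lies in $(T_i+1)\cM_n$. In particular it is annihilated by $\ve$.
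\end{lem}

\begin{proof}
By Proposition~\ref{iota} and induction on $n$, we may assume $i=1$. The $s_1$-invariant Laurent polynomials in the $\theta_j$ commute with $T_1$, so it suffices to let $p$ run over generators over this ring.

Let $n=1$, so that $p=1$ or $p=x_1+x_1^{-1}$. Write $[c]_\pm=[\{c\pm2e_1\}]$. Then $T_1[c]_-=[c]_+$, $T_0[1]_-=-[1]_-$, $T_1[0]_+=-[0]_+$ and $T_0[0]_+=[2]_-$. Hence
\[
\iota(x_1^{-1})=-q^{1/2}[1]_-,\qquad\iota(x_1^{-2})=(q-1)[0]_+-[2]_-.
\]
The two elements in question are therefore $-q^{1/2}(T_1+1)[1]_-$ and $-(T_1+1)[2]_-$.

Let $n\ge2$. We may take $p=x^\lam$ or $p=x^\lam(x_1+x_2)$, where $\lam=(\nu,\nu,\lam_3,\dots,\lam_n)\in\Lambda_n^+$ and $\nu$ is large. We keep the roots $2e_j+\lam_j$ $(j\ge3)$ fixed. Let $[a,b]$ be the basis vector with the further roots $2e_1+a$ and $2e_2+b$, and $[a]$ the one with the further root $e_1+e_2+a$. By \eqref{iota1}, for large $a,b$ with $a\ge b-1$,
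\[
\iota(x_1^ax_2^bx_3^{\lam_3}\cdots x_n^{\lam_n})=C\kappa^{a+b}(-q)^b[a,b]
\]
with a constant $C$. For $p=x^\lam$ we thus get a multiple of
$[\nu,\nu+1]+[\nu+1,\nu]=(T_1+1)[\nu,\nu+1]$.

For the second $p$ we need $\theta_2=q^2\kappa^2T_{s_1t}T_1^{-1}$. By (iii) and Lemma~\ref{transport},
\[
qT_1^{-1}[\nu,\nu]=(q-1)[\nu]-[\nu,\nu],\qquad T_{s_1t}[\nu]=[\nu+1],\qquad T_{s_1t}[\nu,\nu]=[\nu,\nu+2].
\]
Hence $\iota\big((x_2^2+(1-q)x_1x_2-qx_1^2)x^\lam\big)$ is a multiple of
\[
(q-1)\big([\nu+1]+[\nu+1,\nu+1]\big)-\big([\nu,\nu+2]+[\nu+2,\nu]\big).
\]
This lies in $(T_1+1)\cM_n$ by (iii) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sign}]
Modulo the elements $(x_{i+1}-qx_i)p$ of Lemma~\ref{straight}, a non-dominant monomial is a combination of higher monomials in the convex hull of its $W$-orbit. So it is a combination of the $x^\lam$, $\lam\in\Lambda_n^+$. These elements are annihilated by $R$, and the $R_\lam=R(x^\lam)$ form a basis of $\cR$. Hence they span the kernel of $R$, and $\ve\iota(p)=\ve\iota(Rp)$. By Lemma~\ref{gen}, $\ve\cM_n=\ve\iota(\cP)=\ve\iota(\cR)$.

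The operators $T_1,\dots,T_n$ preserve the multiset of constant terms of $\beta$, with short roots counted twice. So the vectors $\ve\iota(R_\lam)=\kappa_\lam\ve[\beta_\lam]$ are mutually orthogonal. The $R_\lam$ are also orthogonal for $\ct$. Define $a_\lam\ge0$ by $\|\ve\iota(R_\lam)\|^2=a_\lam\ct(R_\lam^2)$. If $\lam$ is regular, Lemma~\ref{transport} gives $T_w[w_0\beta_\lam]=[ww_0\beta_\lam]$ for $w\in W$. These vectors are distinct, so $a_\lam>0$.

A real element $r_0\in\cR_0$ is self-adjoint for both inner products. Hence $a_\lam=a_{\lam'}$ whenever $R_{\lam'}$ occurs in $r_0R_\lam$. Taking orbit sums for $r_0$ and looking at highest terms, we see that $a_\lam$ depends only on $\lam$ modulo $2\Z^n$.

Given such a class and $i<n$, choose $\lam$ in it with $\lam_i-\lam_{i+1}\in\{0,1\}$ and far from the other walls. According to the two cases,
\[
R(x^{\lam+2e_{i+1}})=qR_{\lam+2e_i}+(q-1)R_{\lam+e_i+e_{i+1}}\quad\text{or}\quad qR_{\lam+e_i+e_{i+1}}.
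\]
So $R_{\lam+e_i+e_{i+1}}$ occurs in $\sum_j(x_j^2+x_j^{-2})R_\lam$. Thus $a_\lam$ is positive and depends only on the parity of $\sum_i\lam_i$, that is, on the $J$-orbit. We normalize the measures so that $a_\lam=1$. Then \eqref{isom} follows from \eqref{ctR} and Proposition~\ref{measure}.
\end{proof}

From now on we use this normalization. For $g\in\ve\cM_n$ we denote by $\hat g\in\cR$ the polynomial with $g=\ve\iota(\hat g)$.

\section{Fourier transform and Plancherel formula on $Y$}\label{s3}

In this section a representation of $J$ and its module of $I$-fixed vectors are denoted by the same letter.

\begin{thm}[Plancherel formula on $Y$]\label{PlY}
For each $\phi\in\Phi_n$ there is a unique $\cH_n$-map $F_\phi:\cM_n\to\sigma_\phi$ with $F_\phi g=\hat g(z_\phi)\bv$ for $g\in\ve\cM_n$. One has
\begin{equation}\label{parseval}
\pair fg=\int_{\Phi_n}\pair{F_\phi f}{F_\phi g}\,d\mu(\phi)\qquad(f,g\in\cM_n),
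\end{equation}
and the $F_\phi$ give a unitary isomorphism $L^2(Y)^I\cong\int^\oplus\sigma_\phi\,d\mu(\phi)$.
\end{thm}

\noindent{\bf 3.1.}
We first construct the transform. Let $\cL$ be the closure of $\cH_n\ve\cM_n$ in $L^2(Y)^I$. Since $\ve\cH_n\ve=\cR_0\ve$, Theorem~\ref{sign} gives, for $h_i\in\cH_n$ and $g_i\in\ve\cM_n$,
\[
\pair{h_1g_1}{h_2g_2}=\pair{\ve h_2^*h_1\ve g_1}{g_2}
=\int\hat g_1(z_\phi)\ol{\hat g_2(z_\phi)}\,\pair{h_1\bv}{h_2\bv}_{\sigma_\phi}\,d\mu(\phi).
\]
By the Stone--Weierstrass theorem, $\cR$ is dense in the continuous functions on $\Phi_n$. So $hg\mapsto(\hat g(z_\phi)h\bv)_\phi$ extends to a unitary isomorphism
\begin{equation}\label{L}
\cL\cong\int^\oplus_{\Phi_n}\sigma_\phi\,d\mu(\phi).
\end{equation}

Every $\phi\in\Phi_n$ can be written as
\begin{equation}\label{type}
\phi=\bigoplus_i\big(S(y_i,l_i)\oplus S(y_i^{-1},l_i)\big)\oplus\phi_0,\qquad|y_i|=1,
\end{equation}
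where $\phi_0$ is a sum of distinct strings $S(\pm1,d)$ with $d$ even. We call $\fs=(l_1,l_2,\dots;\phi_0)$ its \emph{type}. On each type, $\mu$ is the image of a measure $D_\fs(y)\,dy$ on the torus $|y_i|=1$, with $D_\fs$ given by \eqref{density}.

For arbitrary $y_i\in\C^\times$, the letters of \eqref{type} define a point $z_y$. We consider the induced module (cf.\ Appendix~\ref{appB})
\[
E_y=\Delta(y_1,l_1)\times\Delta(y_2,l_2)\times\cdots\rtimes\sigma_{\phi_0}.
\]
We realize it on a Hilbert space independent of $y$, with a unit vector $\bv$ spanning $\ve E_y$. A module is called \emph{cocyclic} if every nonzero submodule contains $\bv$.

\begin{prop}\label{regular}
For each type there is a unique family of $\cH_n$-maps $F_y:\cM_n\to E_y$, rational in $y$, with $F_yg=\hat g(z_y)\bv$ for $g\in\ve\cM_n$. If $|y_i|=1$ for $i\ge2$, it is regular at $y$ in each of the cases
\[
{\rm(a)}\ |y_1|=1,\qquad{\rm(b)}\ l_1=1,\ 0<|y_1|\le1,\qquad{\rm(c)}\ q^{-1/2}\le|y_1|\le1.
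\]
\end{prop}

\begin{proof}
For $g\in\cM_n$, the vector $F_yg$ must solve the linear system
\begin{equation}\label{system}
\ve h\cdot F_yg=\widehat{\ve hg}(z_y)\,\bv\qquad(h\in\cH_n).
\end{equation}
Its coefficients are Laurent polynomials in $y$, and it has full rank wherever $E_y$ is cocyclic. For almost all unitary $y$ we have $E_y=\sigma_\phi$, and by \eqref{L} the projection of $g$ to $\cL$ gives a solution. Hence there is a unique rational solution. It is regular at the cocyclic points, and
\begin{equation}\label{bessel}
\int\|F_yg\|^2D_\fs(y)\,dy\le\|g\|^2.
\end{equation}
Let $H$ be an irreducible component of its polar set. It is one of the hypersurfaces in (B2), and it contains no cocyclic point.

(a) Suppose that $H$ meets the unitary torus. The intersection is then a real hypersurface, Zariski dense in $H$, and \eqref{bessel} forces $D_\fs$ to vanish on it. By \eqref{density}, $H$ is given by $y_i=y_j^{\pm1}$, or by $y_i=\pm1$ with $l_i$ odd, or by $y_i=w$ with $S(w,l_i)\subset\phi_0$. By (B3), $E_y$ is irreducible at a general unitary point of such an $H$. This is a contradiction.

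(b) Suppose that $H$ meets this region. By (a), the equation of $H$ involves $y_1$, and $|y_1|<1$ on the intersection. At a point of it with $y_2,y_3,\dots$ in general position, $E_y$ is cocyclic by Lemma~\ref{cocyclic}. This is again a contradiction.

(c) By (a), (b) and (B2), it remains to treat $|y_1|=q^{-1/2}$ and $l_1\ge2$. Put $u=y_1q^{-(l_1-1)/2}$. The inclusion $\Delta(y_1,l_1)\subset\Delta(u,1)\times\Delta(y_1q^{1/2},l_1-1)$ embeds $E_y$ in $E_{(u,y_1q^{1/2},y_2,\dots)}$. This embedding is independent of $y$ and preserves $\bv$. For general $y$ with the given absolute values, the larger module is cocyclic by Lemma~\ref{cocyclic}. Hence
\begin{equation}\label{stages}
F_y=F_{(u,\,y_1q^{1/2},\,y_2,\dots)}
\end{equation}
as rational functions of $y$. The right hand side is regular at our points by (b).
\end{proof}

For unitary $y$, the module $\sigma_\phi$ is a direct summand of $E_y$. We define $F_\phi$ as the corresponding component of $F_y$. It is unique by \eqref{system}.

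\begin{lem}\label{image}
{\rm(1)} Let $\phi\in\Phi_n$, let $E$ be cocyclic, and let $F:\cM_n\to E$ be an $\cH_n$-map with $Fg=\hat g(z_\phi)\bv$ on $\ve\cM_n$. Then $F$ factors through $F_\phi$.

{\rm(2)} If $y_1=\pm1$ and $y_2,y_3,\dots$ are unitary and in general position, then the image of $F_y$ lies in $\sigma_\phi$.
\end{lem}

\begin{proof}
(1) Both maps have the kernel $\{g\mid\widehat{\ve hg}(z_\phi)=0\text{ for all }h\in\cH_n\}$.

(2) We may assume that $E_y$ is reducible. Let $y_1$ move on the unit circle, and put $\check y=(y_1^{-1},y_2,\dots)$. The normalized intertwining operator $E_y\to E_{\check y}$ is continuous and unitary, and we rescale it so that it fixes $\bv$. Since $z_{\check y}\in Wz_y$, it carries $F_y$ to $F_{\check y}$. At $y_1=\pm1$ it therefore fixes the image of $F_y$ pointwise. By (B3) its fixed space is $\sigma_\phi$.
\end{proof}

\noindent{\bf 3.2.}
It remains to prove that $\cL=L^2(Y)^I$. We call a linear form on $\cM_n$ \emph{admissible} if it is a finite sum of forms $g\mapsto\int\Lambda_t(g)\,dt$ of the following kind. The variable $t$ runs over a compact torus, possibly a point, with a continuous map $t\mapsto\phi(t)\in\Phi_n$. The function $\Lambda_t(g)$ is bounded and measurable for each $g$, and for almost all $t$ the linear form $\Lambda_t$ factors through $F_{\phi(t)}$. We do not require the image of $dt$ to be absolutely continuous with respect to $\mu$.

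\begin{lem}\label{adm}
If $f\in\cM_n$ and $g\mapsto\pair gf$ is admissible, then $f\in\cL$.
\end{lem}

\begin{proof}
Take finitely many generators $h_i$ of $\cH_n$ as an $\cR_0$-module, and put $B=\sum_ih_i\ve h_i^*$. Then $B$ is zero on $\cL^\perp$. It is positive definite on each $\sigma_\phi$, because the $h_i\bv$ span $\sigma_\phi$. For a character $\chi$ of $\cR_0$, put $p_\chi(x)=\prod(1-x/b)$, where $b$ runs over the nonzero eigenvalues of $B$ on a principal series with central character $\chi$. The coefficients of $p_\chi$ are Borel functions of $\chi$. We have $p_\chi(0)=1$, and $p_\chi(B)=0$ on $\sigma_\phi$ when $\chi$ is its central character.

Let $\chi(t)$ be the central character of $\sigma_{\phi(t)}$. For $r\in\cR_0$ we have
\[
\pair{rg}{f}=\sum\int r(\chi(t))\,\Lambda_t(g)\,dt.
\]
Both sides are measures on a compact set of $*$-characters of $\cR_0$. So the identity extends to bounded Borel functions $r$, acting by functional calculus.

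Let $\Gamma$ be a Borel set on which the coefficients of $p_\chi$ are bounded. The operator $1_\Gamma(\chi)p_\chi(B)$ is $0$ on $\cL$ and $1_\Gamma$ on $\cL^\perp$. If $g^\perp$ is the projection of $g$ to $\cL^\perp$, we get
\[
\pair{1_\Gamma g^\perp}{f}=\sum\int1_\Gamma(\chi(t))\,\Lambda_t\big(p_{\chi(t)}(B)g\big)\,dt=0.
\]
Letting $\Gamma$ increase, we obtain $\pair{g^\perp}{f}=0$ for all $g\in\cM_n$.
\end{proof}

On $\cM_n$, and on the Hilbert space of $E_y$, we put
\[
\{f,g\}=(-1)^n\pair{T_{w_0}^{-1}f}{g}.
\]
This hermitian form agrees with $\pair fg$ if $f=\ve f$. On a unitary module, $T_1,\dots,T_n$ and the $\theta_i$ are self-adjoint for it. So its adjoint operation is compatible with the inclusion $\cH_{n-1}\subset\cH_n$.

\begin{proof}[Proof of Theorem~\ref{PlY}]
We use induction on $n$, the case $n=0$ being trivial. Fix $f=\iota(x_1^\nu\otimes f')$ with $f'\in\cM_{n-1}$. Such elements generate $\cM_n$, and $\cL$ is stable under $\cH_n$. By Lemma~\ref{adm} it is enough to show that $g\mapsto\{g,f\}$ is admissible.

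\emph{Step 1: an integral formula.}
By the support estimate in Proposition~\ref{iota}, for $g\in\cM_n$ and $j\in\Z$ there is a unique $g_j\in\cM_{n-1}$ with
\[
\{g_j,f''\}=\{g,\iota(x_1^j\otimes f'')\}\qquad(f''\in\cM_{n-1}),
\]
and $g_j=0$ for large $j$. Put $g(u)=\sum_jg_ju^{-j}$. The map $g\mapsto g(u)$ is $\cH_{n-1}$-linear, and $(\theta_1g)(u)=u^2g(u)$. If $g\in\ve\cM_n$, then \eqref{isom} shows that $g(u)$ corresponds to the expansion at $u=0$ of $\hat g(u,x')Z(u,x')$. Here $x'=(x_2,\dots,x_n)$ and
\[
Z(u,x')=\zeta(u^2)\prod_{i\ge2}\zeta(ux_i)\zeta(u/x_i),\qquad\zeta(u)=\frac{1-u}{1-qu}.
\]
Let $\phi'\in\Phi_{n-1}$ have type $\fs'$ and coordinates $y'$. At $x'=z_{\phi'}$ the product telescopes to
\begin{equation}\label{Z}
Z(u,y')=\frac{1-u^2}{1-qu^2}\prod_{S(w,d)\subset\phi'}\frac{1-uw^{-1}q^{-(d-1)/2}}{1-uw^{-1}q^{(d+1)/2}},
\end{equation}
where strings are counted with multiplicity.

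Let $\ev:E_{(u,y')}=\Delta(u,1)\rtimes E_{y'}\to E_{y'}$ be evaluation at the identity. By Frobenius reciprocity over the field $\C((u))$, the map $g\mapsto F_{y'}g(u)$ is the composite of $\ev$ with an $\cH_n$-map into $E_{(u,y')}$. On $\ve\cM_n$ that map agrees with $Z(u,y')F_{(u,y')}$. For general $y'$ the system \eqref{system} has full rank over $\C((u))$, so
\[
F_{y'}g(u)=Z(u,y')\,\ev F_{(u,y')}g\qquad(g\in\cM_n).
\]
We apply \eqref{parseval} in rank $n-1$ to $\{g,f\}=\{g_\nu,f'\}$. For small $\delta>0$ this gives
\begin{equation}\label{contour}
\{g,f\}=\sum_{\fs'}\int D_{\fs'}(y')\oint_{|u|=\delta}Z(u,y')\,Q(u,y')\,d^\times u\,dy',
\end{equation}
where $d^\times u$ is the invariant measure of volume $1$ and
\[
Q(u,y')=u^\nu\,\{\ev F_{(u,y')}g,\ F_{1/\bar y'}f'\}.
\]
The function $Q$ is rational. By Proposition~\ref{regular}(a),(b), it is regular for $0<|u|\le1$ and unitary $y'$. For general unitary $y'$ it depends only on $u$ and $\phi'$.

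\emph{Step 2: moving $u$ to the unit circle.}
The integral over $|u|=1$ is admissible, since $E_{(u,y')}$ is irreducible for almost all unitary $(u,y')$. For almost all $y'$ the poles that we cross are simple. By \eqref{Z} they are the points $u=wq^{-(d+1)/2}$, where either $S(w,d)\subset\phi'$, or $w=\pm1$ and $d=0$.

Consider first a pole for which $w=\pm1$ does not depend on $y'$. Then $(u,z_{\phi'})=z_\phi$, where $\phi\in\Phi_n$ is obtained from $\phi'$ by replacing $S(w,d)$ with $S(w,d+2)$. By Lemmas~\ref{cocyclic} and \ref{image}(1), $Q(u,y')$ factors through $F_\phi$ for almost all $y'$. On the unitary torus, the residue of $Z$ has only the singular factors $(1-wy_i^{\pm1})^{-1}$ with $l_i=d$. These are cancelled by the zeros of $D_{\fs'}$ in \eqref{density}. So this term is admissible.

\emph{Step 3: the remaining poles.}
They come from a pair of strings $S(y^{\pm1},l)$, and we write $y'=(y,y'')$. Let $\phi''$ be the rest of $\phi'$, of type $\fs''$. By \eqref{Z} and \eqref{density}, the residue of $D_{\fs'}Z\,du/u$ at $u=yq^{-(l+1)/2}$ is a constant multiple of
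\[
\Omega(y,y'')=D_{\fs''}(y'')\,\frac{1-y^2q^{-l-1}}{1-y^2}\,\Theta_l(y^2)
\prod_{S(w,d)\subset\phi''}\frac{1-yw^{-1}q^{(l-d)/2}}{1-yw^{-1}q^{(l+d)/2}},
\]
with $\Theta_l$ as in \eqref{Theta}. Consider the region $1\le|y|\le q^{1/2}$, with $y''$ unitary. The only singularities of $\Omega$ there are simple poles, along $y=\pm1$ if $l$ is even and along $y=\pm q^{1/2}$ if $l$ is odd.

Let $F^+$ be the family of Proposition~\ref{regular} for the type obtained from $\fs'$ by replacing $l$ with $l+1$. By \eqref{stages}, at $u=yq^{-(l+1)/2}$ we have
\[
Q=u^\nu\,\{\ev F^+_{(yq^{-1/2},\,y'')}g,\ F_{(1/\bar y,\,y'')}f'\}.
\]
Both entries are regular in the whole region, by Proposition~\ref{regular}(c). Put $\Lambda(y)=\Omega Q$, suppressing $y''$. The two poles $u=y^{\pm1}q^{-(l+1)/2}$ together contribute a multiple of the integral of $\Lambda(y)+\Lambda(y^{-1})$. This is twice the principal value integral of $\Lambda$ over $|y|=1$.

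We move this contour to $|y|=q^{1/2}$. The new principal value integral equals
\[
\frac12\int_{|t|=1}\big(\Lambda(q^{1/2}t)+\Lambda(q^{1/2}t^{-1})\big)\,d^\times t.
\]
The integrand is bounded in $(t,y'')$. Almost everywhere it factors through $F_\phi$, with $\phi=S(t,l+1)\oplus S(t^{-1},l+1)\oplus\phi''$. So this term is admissible.

There remain the half residues at the poles of $\Omega$, which are bounded in $y''$. If $l$ is odd, they factor through $F^+_{(\pm1,y'')}$, and they are admissible by Lemma~\ref{image}(2).

If $l$ is even, they are taken at $y'=(w,y'')$ with $w=\pm1$. For general $y''$, Lemma~\ref{image}(2) shows that $F_{y'}f'$ lies in the orthogonal summand $\sigma_{\phi'}$ of $E_{y'}$. Hence $Q$ depends only on the component of $F_{(u,y')}g$ in $\Delta(u,1)\rtimes\sigma_{\phi'}$. This module is cocyclic by Lemma~\ref{cocyclic}. Moreover $(u,z_{\phi'})=z_\phi$ for $\phi=S(w,l+2)\oplus S(w,l)\oplus\phi''\in\Phi_n$. By Lemma~\ref{image}(1) these terms are admissible too.

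Thus \eqref{contour} is admissible, and $\cL=L^2(Y)^I$. The theorem now follows from \eqref{L}.
\end{proof}

\section{Fourier transform and Plancherel formula on $X$}\label{s4}

{\bf 4.1.}
For $v\in V^n$ let $A(v)$ be its Gram matrix. Let $\omega$ be the Weil representation of $G\times J$ on $\cS(V^n)$, where $G$ acts linearly and
\[
\omega(\mathbf n(b)\mathbf m(a))\xi(v)=\psi(\tr A(v)b)\,(-q)^{-m\,v_\pi(\det a)}\,\xi(va).
\]
We denote by $\theta(\sigma)$ the theta lift to $G$ of an irreducible representation $\sigma$ of $J$. By Howe duality it is zero or irreducible, and in the latter case it determines $\sigma$.

At $\mathbf m(\pi^\lam)$, $\lam\in\Lambda_n^+$, the matrix coefficients of $\omega$ are $O(q^{-m\sum\lam_i})$. Since $m\ge2n$, they lie in the Harish-Chandra Schwartz space of $J$, and they are integrable against its function $\Xi$. We use the following known results.

\begin{enumerate}
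\item[(T1)] For tempered $\sigma$, the form on $\omega\otimes\bar\sigma$ introduced by Li \cite{Li},
\[
(\xi\otimes\bar a,\ \xi'\otimes\bar a')=\int_J\pair{\omega(g)\xi}{\xi'}\,\ol{\pair{\sigma(g)a}{a'}}\,dg,
\]
is positive semi-definite, and the quotient by its radical is $\theta(\sigma)$ (see \cite[Theorem~3.5]{GMS} and \cite[Proposition~7.2]{Ic}).
\item[(T2)] If $\theta(\sigma)\ne0$, then it is Iwahori-spherical if and only if $\sigma$ is. This is a case of Kudla's theorem on cuspidal supports (\cite{Ku}, \cite[Ch.~3]{MVW}).
\item[(T3)] Let $\sigma$ be tempered with parameter $\phi_\sigma$. If $m=2n$, then $\theta(\sigma)\neq0$ exactly when the root number of $\phi_\sigma$, for an additive character of $k'/k$, is $1$ for split $V$ and $-1$ for nonsplit $V$. In that case $\theta(\sigma)$ has parameter $\phi_\sigma$. If $m=2n+1$, then $\theta(\sigma)\ne0$ provided that $\phi_\sigma$ does not contain the unramified quadratic character (\cite[\S4]{GI}).
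\end{enumerate}

We give $\Pi_\phi=\theta(\sigma_\phi)$ the inner product of (T1).

The space $X$ is the union of the two $G$-orbits $X_A$, consisting of the subspaces which have a basis $v$ with $A(v)=A$. For $\xi\in\omega$ and $f\in\cS(Y)$ we define $p_A\xi\in\cS(X_A)$ and $\xi*f\in\cS(X)$ by
\[
p_A\xi(\mathrm{span}\,v)=\int_{U(A)}\xi(va)\,da,\qquad
\xi*f=\sum_A\int_{S_A\backslash J}\ol{f(A,g)}\;p_A(\omega(g)\xi)\,dg.
\]

\begin{lem}\label{transfer}
The map $\xi\otimes\bar f\mapsto\xi*f$ identifies $\cS(X)$ with the $J$-coinvariants of $\omega\otimes\ol{\cS(Y)}$. There is a unique invariant measure on $X$ such that
\begin{equation}\label{inner}
\pair{\xi*f}{\xi'*f'}=\int_J\pair{\omega(g)\xi}{\xi'}\,\ol{\pair{gf}{f'}}\,dg.
\end{equation}
\end{lem}

\begin{proof}
The $(N,\psi_A)$-coinvariants of $\omega$ are the Schwartz functions on the closed set $\{v\mid A(v)=A\}$, which is a principal $U(A)$-bundle over $X_A$. So $p_A$ identifies $\cS(X_A)$ with the $(S_A,\psi_A)$-coinvariants. The first assertion follows by Frobenius reciprocity.

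The representation $L^2(U(A)\backslash GL_n(k'))$ is tempered by \cite[Theorem~1]{BP}. Hence so is $L^2(S_A\backslash J)$, which is induced from it. Therefore $\pair{g|f|}{|f'|}=O(\Xi(g))$ by \cite{CHH}, and \eqref{inner} converges when $f$, $f'$ and the coefficient of $\omega$ are replaced by their absolute values. In particular the coefficients of $\omega$ are integrable over $S_A$. Fourier inversion on $N$, followed by integration over $U(A)$, gives
\[
\int_{S_A}\pair{\omega(s)\xi}{\xi'}\,\ol{\psi_A(s)}\,ds=\pair{p_A\xi}{p_A\xi'}
\]
for a unique invariant measure on $X_A$. Inserting this into the left hand side of \eqref{inner} and unfolding, we obtain the right hand side.
\end{proof}

For a smooth representation, the part generated by its Iwahori-fixed vectors is a canonical direct summand, determined by the Hecke module of these vectors \cite{Bo}. We mark it by ${}^\circ$.

\begin{lem}\label{block}
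The space $\cS(X)^\circ$ is the span of the $\xi*f$ with $\xi\in\omega$ and $f\in\cS(Y)^\circ$.
\end{lem}

\begin{proof}
By Lemma~\ref{transfer} it suffices to show that $\omega^\circ$ is the same for $G$ and for $J$. Otherwise $\omega$ has a nonzero $G\times J$-summand $\omega_1$ which lies in the Iwahori component for one group and in its complement for the other. Take $0\ne\xi\in\omega_1$. By Harish-Chandra's Plancherel theorem, the Schwartz function $\pair{\omega(g)\xi}{\xi}$ pairs nontrivially with a coefficient of some tempered $\sigma$. By (T1) we get a nonzero map $\omega_1\otimes\bar\sigma\to\theta(\sigma)$. So exactly one of $\sigma$ and $\theta(\sigma)$ is Iwahori-spherical, contrary to (T2).
\end{proof}

\noindent{\bf 4.2.}
We extend $F_\phi$ to a $J$-map $\cS(Y)\to\sigma_\phi$ which is zero on the complement of $\cS(Y)^\circ$. Then \eqref{parseval} holds on $\cS(Y)^\circ$, since both sides are invariant forms and agree on the $I$-fixed vectors. By Lemma~\ref{transfer} we may define the Fourier transform on $X$ by
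\[
\cF_\phi:\cS(X)\longrightarrow\Pi_\phi,\qquad\cF_\phi(\xi*f)=\xi\otimes\ol{F_\phi f}.
\]
In particular
\begin{equation}\label{explicit}
\cF_\phi(\xi*\kappa_\lam\ve[\beta_\lam])=R_\lam(z_\phi)\;\xi\otimes\bar\bv\qquad(\lam\in\Lambda_n^+).
\end{equation}

\begin{thm}[Plancherel formula on $X$]\label{PlX}
With the measure of Lemma~\ref{transfer}, one has for $\varphi,\varphi'\in\cS(X)^\circ$
\[
\int_X\varphi(x)\ol{\varphi'(x)}\,dx=\int_{\Phi_n}\pair{\cF_\phi\varphi}{\cF_\phi\varphi'}\,d\mu(\phi).
\]
The $\cF_\phi$ give a unitary $G$-isomorphism $L^2(X)^\circ\cong\int^\oplus\Pi_\phi\,d\mu(\phi)$.
\end{thm}

\begin{proof}
By Lemma~\ref{block} we may take $\varphi=\xi*f$ and $\varphi'=\xi'*f'$ with $f,f'\in\cS(Y)^\circ$. We insert
\[
\pair{gf}{f'}=\int\pair{\sigma_\phi(g)F_\phi f}{F_\phi f'}\,d\mu(\phi)
\]
into \eqref{inner}. By \cite{CHH} this integrand is at most $C\,\Xi(g)\|F_\phi f\|\|F_\phi f'\|$, with $C$ independent of $\phi$. So we may exchange the integrals, and (T1) gives the formula.

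By \eqref{explicit}, the image contains the sections $r(z_\phi)\,\xi\otimes\bar\bv$ for all $r\in\cR$ and $\xi\in\omega$. As $\bv$ generates $\sigma_\phi$, the vectors $\xi\otimes\bar\bv$ span $\Pi_\phi$ when $\xi$ runs over a countable basis of $\omega$. Since $\cR$ is dense in the continuous functions on $\Phi_n$, the image is dense.
\end{proof}

\begin{prop}\label{nonzero}
If $m=2n$, then $\Pi_\phi\neq0$ if and only if the number of strings of $\phi$ is even for split $V$, and odd for nonsplit $V$. If $m>2n$, then $\Pi_\phi\ne0$ for every $\phi$ not containing $S(\sqrt{-1},1)$.
\end{prop}

\begin{proof}
The parameter of $\sigma_\phi$ is the restriction of $\phi$ to $k'$. In \eqref{type}, each dual pair of strings contributes the root number $1$, and each string of $\phi_0$ contributes $-1$. So (T3) settles the cases $m=2n$ and $m=2n+1$.

If $\dim V\le2n-2$, then $\omega$ has no Whittaker functional for $J$. Indeed, such a functional is supported on the $v$ with $A(v)=\mathrm{Diag}(0,\dots,0,c)$, $c\neq0$. For these $v$ the vectors $v_1,\dots,v_{n-1}$ are linearly dependent, so the generic character is nontrivial on the stabilizer of $v$ in the upper unipotent subgroup of $L$. As $\sigma_\phi$ is generic, its first occurrences in the two Witt towers of even dimension are at least $2n$. Their sum is $4n+2$ by the conservation relation \cite{SZ}, so both are at most $2n+2$. Nonvanishing persists in each tower, and the result follows.
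\end{proof}

\begin{cor}\label{disc}
The Iwahori-spherical irreducible subrepresentations of $L^2(X)$ and their multiplicities are those given in Theorem~4\,{\rm(3)}.
\end{cor}

\begin{proof}
Two nonzero $\Pi_\phi$ are isomorphic exactly when their parameters have the same restriction to $k'$. So each isomorphism class comes from finitely many $\phi$, and the discrete spectrum comes from the atoms of $\mu$. These are the parameters $\phi=\phi_0$, that is, the pairs $(\mathbf a,\mathbf b)$. The restriction to $k'$ retains precisely $\mathbf a\cup\mathbf b$ and $\mathbf a\cap\mathbf b$.
\end{proof}

For a smooth vector $a\in\Pi_\phi$, define the function $\Psi_\phi(x;a)$ on $X$ by $\int_X\varphi(x)\ol{\Psi_\phi(x;a)}\,dx=\pair{\cF_\phi\varphi}{a}$. Let $K'$ be any compact subgroup of $G$ containing an Iwahori subgroup, for instance any maximal compact subgroup. Taking $K'$-invariants in Theorem~\ref{PlX}, and then taking for $\varphi'$ the characteristic function of $K'x$, we obtain the following.

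\begin{cor}[Inversion formula]
One has $L^2(K'\backslash X)\cong\int^\oplus\Pi_\phi^{K'}d\mu(\phi)$, and
\[
\varphi(x)=\int_{\Phi_n}\Psi_\phi(x;\cF_\phi\varphi)\,d\mu(\phi)\qquad(\varphi\in\cS(K'\backslash X)).
\]
\end{cor}

\begin{rem}\label{torsion}
Let $V$ be split of dimension $2n$, as in \cite{HK1}. By (T3), $\Pi_\phi$ can have a vector fixed by a hyperspecial subgroup only if $\rho$ is trivial. Almost every unitary principal series arises from $2^n$ such $\phi$. This is the spectrum found there.

For $n=2$, Corollary~\ref{disc} gives exactly one discrete series, with $\phi=S(1,2)\oplus S(-1,2)$. It can be seen directly. Take a lattice chain $L_0\supset L_1\supset L_2$ defining an Iwahori subgroup of $G$, with $L_0$ unimodular and $L_2$ $\pi$-modular. For $x\in X$ put $\varphi(x)=0$ unless $L_1=(L_1\cap x)\oplus(L_1\cap x^\perp)$ with one summand unimodular. Put $\varphi(x)=1$ if this is the first summand, and $\varphi(x)=-1$ if it is the second.

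Then $\varphi$ has compact support, and $T_0\varphi=T_2\varphi=q\varphi$. Suppose that one of the $q^2+1$ lattices between $L_0$ and $L_2$ splits in this way. Then $L_0$ and $L_2$ split too, so exactly two of these lattices split, with opposite signs. Hence $T_1\varphi=-\varphi$. Thus the Iwahori-fixed part of $\cS(X)$ has torsion over the center of the Hecke algebra, and is not free.
\end{rem}

\appendix

\section{Hall--Littlewood polynomials and the measure $\mu$}\label{appA}

\subsection{Hall--Littlewood polynomials}
Let $\alpha$ run over the positive roots of type $C_n$, and let $W(q)=\sum_{w\in W}q^{\ell(w)}$. With $\zeta(u)=(1-u)/(1-qu)$, we put for $p\in\cP$
\[
Rp=\frac1{W(q)}\sum_{w\in W}w\Big(p\prod_\alpha\zeta(x^{-\alpha})^{-1}\Big),\qquad
\ct(p)=\text{constant term of }\ p\prod_\alpha\zeta(x^\alpha),
\]
where $\zeta$ is expanded as a power series in the second formula. The operator $R$ is an $\cR$-linear projection onto $\cR$. The $R_\lam=R(x^\lam)$, $\lam\in\Lambda_n^+$, form a basis of $\cR$, with highest monomials $x^\lam$. If $W_\lam$ is the stabilizer of $\lam$, then
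\begin{equation}\label{ctR}
\ct(p)=\ct(Rp),\qquad\ct(R_\lam R_{\lam'})=\delta_{\lam,\lam'}\,W_\lam(q)/W(q).
\end{equation}
For $0<q<1$ these formulas are in \cite[\S10]{Ma}; see also \cite[Appendix~B]{HK1}. They are rational identities in $q$, so they hold for our $q$.

\subsection{The measure}
For $q>1$, the functional $\ct$ on $\cR$ is the anti-spherical Plancherel measure of $SO_{2n+1}(k)$, which was studied in \cite{HO}. We derive the form we need, using the idea of Kazhdan and Okounkov \cite{KO} of decomposing along nilpotent orbits.

\begin{prop}\label{measure}
The measure \eqref{mu} is positive, and $\ct(r)=\int r(z_\phi)\,d\mu(\phi)$ for $r\in\cR$.
\end{prop}

\begin{proof}
Put $\fg=\mathfrak{sp}_{2n}$, and let $e$ be the nilpotent element given by $\rho$. The $\fm_j$ are self-dual, so the density is real. Its sign is $(-1)^{n+d}$, where $d$ is the dimension of the centralizer of $e$ in $\fg^s$. Since $\fg^s$ is reductive of rank $n$, we have $d\equiv n\pmod 2$.

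We may assume that $r$ is the character of a representation $E$ of $Sp_{2n}$. Let $t\in\C^\times$ act on $\fg$ by dilation. For a locally closed union $O$ of nilpotent orbits, let $\chi_O(t)$ be the alternating sum of the characters of the local cohomology groups $(H^i_O(\fg,\cO)\otimes E)^{Sp_{2n}}$. We write $q=t^{-1}$ and expand in powers of $t$.

Let $\mathcal N$ be the nilpotent cone. By Kostant's theorem, $\C[\fg]$ is the tensor product of $\C[\mathcal N]$ and a ring of invariant polynomials with generators of degrees $2,4,\dots,2n$. By \cite{He}, the graded dimension of $(\C[\mathcal N]\otimes E)^{Sp_{2n}}$ is $\ct(r)$. Hence $\chi_{\mathcal N}=\ct(r)\prod_i(1-q^{2i})^{-1}$.

For the orbit $O$ of $e$, the only local cohomology sheaf is in degree $\operatorname{codim}O$. Its associated graded sheaf is $\det\mathcal V\otimes\mathrm{Sym}\,\mathcal V$, where $\mathcal V$ is the normal bundle. The invariants in its cohomology are the cohomology of the centralizer of $e$. The element $(s\rho(\mathrm{Diag}(t^{-1/2},t^{1/2})),t)$ fixes $e$. It acts by $t^{j+1}s$ on the summands of $\mathcal V_e=\bigoplus_{j\ge0}\fm_j$, and by $t^{-j}s$ on those of the nilpotent radical $\bigoplus_{j>0}\fm_j$ of the centralizer. Therefore
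\[
\chi_O=\int_{C_\rho}r(z_\phi)\,\frac{\prod_{j>0}\det(1-q^{-j}s\mid\fm_j)}{\prod_{j\ge0}\det(1-q^{j+1}s\mid\fm_j)}\,ds.
\]
Every weight has finite multiplicity, and these series converge for $0<t<1$. By excision, $\chi_{\mathcal N}$ is the sum of the $\chi_O$ over the orbits, which proves the formula.
\end{proof}

The connected components of the groups $C_\rho$ correspond to the types $\fs$. By Weyl's integration formula, $D_\fs(y)$ is a nonzero constant times $\prod\zeta(z_y^\alpha)$, taken over the roots $\alpha$ of both signs for which $z_y^\alpha$ is not constant. Write $\phi=S(y,l)\oplus S(y^{-1},l)\oplus\phi''$, where $\phi''$ has type $\fs''$ and coordinates $y''$. By the Clebsch--Gordan rule the product telescopes to
\begin{equation}\label{density}
D_\fs=C\,D_{\fs''}(y'')\,\Theta_l(y^2)\prod_{S(w,d)\subset\phi''}
\frac{(1-yw^{-1}q^{(l-d)/2})(1-yw^{-1}q^{(d-l)/2})}{(1-yw^{-1}q^{(l+d)/2})(1-yw^{-1}q^{-(l+d)/2})},
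\end{equation}
with a constant $C\ne0$ and
\begin{equation}\label{Theta}
\Theta_l(u)=\prod_{\substack{0\le j\le l-1\\ j\equiv l-1\ (2)}}\frac{(1-uq^{j})(1-uq^{-j})}{(1-uq^{j+1})(1-uq^{-j-1})}.
\end{equation}

\section{Iwahori-spherical representations of $U(n,n)$}\label{appB}

Let $\Delta(y,l)$ be the Steinberg representation of $GL_l(k')$, twisted by the unramified character with value $y^2$ at $\pi$. Its letters are by definition those of $S(y,l)$. On its Iwahori-fixed line, the $\theta_i$ act by their squares, in increasing order of absolute value. We write $\times$ and $\rtimes$ for normalized parabolic induction. On Hecke modules it is right adjoint to restriction. We choose the vectors $\bv$ so that evaluation at the identity sends $\bv$ to $\bv$.

\begin{enumerate}
\item[(B1)] One has $\ve\cH_n\ve=\cR_0\ve$. For each central character there is exactly one irreducible module $\sigma$ with $\ve\sigma\neq0$, and $\dim\ve\sigma=1$. These are the modules which are generic for a certain Whittaker datum. In particular $\sigma_\phi$ is the generic member of the tempered $L$-packet whose parameter is the restriction of $\phi$ to $k'$ (\cite{So}, \cite[\S2]{GI}).

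\item[(B2)] The module $E_y$ is irreducible outside finitely many hypersurfaces $y_i=c$ or $y_iy_j^{\pm1}=c$ $(i\ne j)$, all with $|c|\in q^{\Z/2}$. This follows from the reduction theorem in \cite[\S8]{Lu}.

\item[(B3)] Let $y$ be unitary. Call $i$ special if $y_i^2=(-1)^{l_i}$ and $\phi_0$ has no string of dimension $l_i$. If no index is special, then $E_y$ is irreducible. If only $i=1$ is special, then $E_y$ is the sum of two inequivalent irreducible modules. The normalized intertwining operator for $y_1\mapsto y_1^{-1}$ acts on them by opposite scalars (see \cite[\S2.5]{GI}).

\item[(B4)] Let $\Delta_1,\Delta_2,\dots$ be of the form $\Delta(y,l)$, and assume that all their letters $z$ satisfy $|z|\le1$ and $z^2\ne-1$. Assume that of any two linked ones, the one with the letters of smaller absolute value comes first. Then $\Delta_1\times\Delta_2\times\cdots\rtimes1$ is cocyclic.
\end{enumerate}

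Statement (B4) combines two known facts. Kato's criterion \cite[Theorem~2.4]{Ka}, transported by the Iwahori--Matsumoto involution and duality, shows that the principal series of $GL_n(k')$ and of $J$ with parameter $t$ are cocyclic if $|t_1|\le\dots\le|t_n|\le1$ and all $t_i\ne-1$. By \cite{JS}, the product $\Delta_1\times\Delta_2\times\cdots$ is cocyclic. So it embeds in such a principal series of $GL_n(k')$, which is the largest cocyclic module on which the center acts by the given character.

\begin{lem}\label{cocyclic}
If $\phi'\in\Phi_{n-1}$ has no letter $\pm\sqrt{-1}$ and $0<|u|<1$, then $\Delta(u,1)\rtimes\sigma_{\phi'}$ is cocyclic.
\end{lem}

\begin{proof}
From each string of $\phi'$ keep the letters of absolute value less than $1$. The strings of odd dimension come in dual pairs, and from one member of each pair we keep also the middle letter. The nonempty sets so obtained are the letters of representations $\Delta_1,\Delta_2,\dots$, and together they represent $z_{\phi'}$. We order them by increasing absolute value of the last letter.

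This absolute value is always at least $q^{-1}$. So if $\Delta(u,1)$ is linked to $\Delta_i$, it is $\Delta(u,1)$ that has the smaller letter. Hence (B4) applies both to $E'=\Delta_1\times\Delta_2\times\cdots\rtimes1$ and to $\Delta(u,1)\rtimes E'$. The first shows that $\sigma_{\phi'}\subset E'$. So $\Delta(u,1)\rtimes\sigma_{\phi'}$ is a submodule of a cocyclic module.
\end{proof}

\end{document}
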